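\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=24mm]{geometry}
\usepackage{enumitem}
\setlist{topsep=4pt,itemsep=2pt,parsep=0pt}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\DeclareMathOperator{\FP}{FP}
\DeclareMathOperator{\DP}{DP}
\DeclareMathOperator{\dom}{dom}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\cl}[1]{\overline{#1}}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}

\title{Closed Images of Semitopological Semigroups\\ with Compact Chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

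\begin{abstract}
Osipov and Kazachenko proved that complete semilattices have closed
images in Hausdorff semitopological semilattices. We remove both
commutativity and idempotency from this theorem. If all left and right
divisibility chains of a Hausdorff semitopological semigroup are
relatively compact, then each of its continuous homomorphic images in a
Hausdorff semitopological semigroup contains all regular elements of
its closure. We also characterize the semigroups along which
projections of closed subsemigroups contain all idempotents of their
closures. For chain-compact bands, we show that the closed-image
theorem holds for targets in a given variety if and only if the variety
does not contain all regular bands. Finally, the closure of any
subsemilattice of a complete Hausdorff semitopological semilattice is
reached by four rounds of monotone limits, and four is optimal.
\end{abstract}

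\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

A compact semigroup has closed image under every continuous
homomorphism into a Hausdorff semigroup. In a semilattice it is enough
that the closed chains be compact. We ask how much of this phenomenon
depends on the semilattice identities.

Stepp~\cite{S75} proved that chain-finite semilattices have closed
images in Hausdorff topological semilattices. Banakh and
Bardyla~\cite{BB19} extended this to complete semilattices, and showed
that a Hausdorff semitopological semilattice is complete exactly when
its closed chains are compact. They asked whether separate continuity
in the target suffices~\cite{BB}. After partial answers for
functionally Hausdorff~\cite{BBR19}, sequential~\cite{BB20} and
\(\omega\)-Lawson targets~\cite{BBG21}, Osipov and
Kazachenko~\cite[Theorem~1.6]{OK} settled the question: a complete
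subsemilattice of a Hausdorff semitopological semilattice is closed.
Beyond semilattices, closedness theorems are known for certain discrete
semigroups in topological semigroups~\cite{BB22}, and for particular
classes of inverse semigroups in semitopological inverse
semigroups~\cite{GLR09,G14}.

We extend the Osipov--Kazachenko theorem to arbitrary semigroups. Let
\(h:X\to Y\) be a continuous homomorphism of Hausdorff semitopological
semigroups, and suppose that the chains of \(X\) for left divisibility
and for right divisibility are relatively compact. Then \(h(X)\)
contains every regular element of the semigroup \(\cl{h(X)}\)
(Theorem~\ref{thm:regular}). This gives closed images in all bands and,
for regular \(X\), in inverse semigroups with continuous inversion. The
theorem holds more generally for projections of closed subsemigroups of
\(X\times Y\). For idempotents in the closures of such projections we
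find a condition on \(X\) that is both necessary and sufficient
(Theorem~\ref{thm:criterion}).

For bands, that is, semigroups of idempotents, one would like to assume
only chain-compactness in the algebraic sense, where a chain is a set
on which \(xy\in\{x,y\}\). This weaker hypothesis is necessary if all
closed subbands are to have closed images. We prove that it is
sufficient when the target is a topological band. For semitopological
targets it is not sufficient, and we determine exactly the varieties of
bands in which it is (Theorem~\ref{thm:varieties}).

We also sharpen the conclusion for semilattices. The closure of an
arbitrary subsemilattice of a complete one is obtained by taking
directed infima, suprema, infima and suprema, in this order
(Theorem~\ref{thm:four}). No shorter procedure works.

Our induction on cardinals, in which each approximation is kept in the
closure of a small set, comes from~\cite[Proposition~1.3]{OK}. The
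further ingredients are a product lemma allowing any order and
repetition of factors, transfinite products, and a separate treatment
of the countable stage, which is where the theorem for bands can fail.
Section~\ref{sec:semigroups} deals with semigroups,
Section~\ref{sec:bands} with bands, and Section~\ref{sec:four} with
closures of subsemilattices. The first two sections do not use the
results of~\cite{OK}.

\section{Closed images of semigroups}\label{sec:semigroups}

A semigroup with a topology is \emph{semitopological} if its
multiplication is separately continuous, and \emph{topological} if it
is jointly continuous. Separation axioms are assumed only where stated.
We write \(\gen A\) for the subsemigroup generated by \(A\). In a
semitopological semigroup the closure of a subsemigroup is a
subsemigroup.

An element \(y\) of a semigroup \(T\) is \emph{regular} if
\(y\in yTy\). In that case there is \(y'\in T\) with \(yy'y=y\) and
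\(y'yy'=y'\). A set \(C\subseteq X\) is a \emph{right chain} if the
principal right ideals \(\{c\}\cup cX\), \(c\in C\), are linearly
ordered by inclusion. \emph{Left chains} are defined dually. We call
\(C\) \emph{relatively compact} if every ultrafilter on \(X\)
containing \(C\) converges. This holds whenever \(\cl C\) is compact.

A semilattice with a topology is \emph{complete} if every nonempty
chain has an infimum and a supremum, both in its closure. In a
semilattice, left and right chains are just the chains. A Hausdorff
semitopological semilattice is complete if and only if the closures of
its chains are compact~\cite[Theorem~3.1]{BB19}.

\begin{question}\label{q:main}
Let \(h:X\to Y\) be a continuous homomorphism of Hausdorff
semitopological semigroups. Which points of \(\cl{h(X)}\) are forced
into \(h(X)\) by compactness of chains in \(X\)?
\end{question}

We cannot expect all of them. Let \(X=\{0\}\cup\{e_n:n<\omega\}\) be
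discrete, let \(Y=X\cup\{y\}\) be its one-point compactification, and
let all products be \(0\) except \(e_ne_n=e_n\). Then \(Y\) is
semitopological and \(X\) is a dense chain-finite subsemilattice. The
missing point \(y\) is not regular. Theorem~\ref{thm:regular} shows
that only non-regular points can be missed.

For an ordinal-indexed family \((x_\alpha)\), let
\(\DP(x_\alpha:\alpha\in I)\) be the set of nonempty finite products of
terms with pairwise distinct indices from \(I\), taken in any order.
Let \(\FP(x_\alpha:\alpha\in I)\) be the set of those products in which
the indices increase.

\subsection{Approximation over small sets}\label{sec:frames}

Throughout this subsection, \(X\) and \(Z\) are semitopological
semigroups, \(S\) is a subsemigroup of \(X\times Z\), and
\(f:S\to X\), \(g:S\to Z\) are the projections. Let \(\tau\) be the
topology of \(Z\), and fix a finite set \(Q\subseteq\cl{g(S)}\). For
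every \(U\in\tau\) meeting \(g(S)\), choose \(s_U\in g^{-1}(U)\).

A \emph{word map over} \(R\subseteq Z\) is a map \(Z\to Z\) given by a
semigroup word in one variable and elements of \(R\). It is continuous
if the variable occurs only once. A subset \(M\) of the disjoint union
\(S\sqcup\tau\) is a \emph{frame} if
\begin{itemize}
\item \(M\cap S\) is closed under multiplication, and \(M\cap\tau\)
contains \(Z\) and is closed under finite intersections;
\item \(p^{-1}(U)\in M\) for every \(U\in M\cap\tau\) and every
continuous word map \(p\) over \(Q\cup g(M\cap S)\);
\item \(s_U\in M\) for every \(U\in M\cap\tau\) meeting \(g(S)\).
\end{itemize}
These conditions express closedness under countably many finitary
partial operations. Thus every \(A\subseteq S\sqcup\tau\) lies in a
least frame, whose cardinality is at most \(\max\{|A|,\aleph_0\}\). In
particular, a frame of uncountable cardinality \(\kappa\) is the union
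of an increasing family \((M_\alpha)_{\alpha<\kappa}\) of frames of
smaller cardinality.

For a frame \(M\), an open set \(U\) and a point \(q\in Q\), put
\[
M[U]=f\bigl(M\cap g^{-1}(U)\bigr),\qquad
G(M,q)=\bigcap\bigl\{\cl{M[U]}:q\in U\in M\cap\tau\bigr\},
\]
with closures taken in \(X\). For the largest frame,
\begin{equation}\label{eq:largest}
b\in G(S\sqcup\tau,q)\quad\Longleftrightarrow\quad (b,q)\in\cl S.
\end{equation}

The first lemma is a form of the Galvin--Glazer construction of
finite-product sets; see \cite[Chapter~5]{HS}
and~\cite[Lemma~1.2]{OK}.

\begin{lemma}\label{lem:sequence}
Let \(M\) be a countable frame with \(M\cap\tau=\{U_k:k<\omega\}\), and
let \((q_n)_{n<\omega}\) be a sequence in \(Q\). There are
\(s_n\in M\cap S\) such that
\begin{equation}\label{eq:substitute}
p(q_n)\in U_k\quad\Longrightarrow\quad p(g(s_n))\in U_k
\end{equation}
whenever \(k\le n\) and \(p\) is a continuous word map over
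\(Q\cup\{g(s_i):i<n\}\) given by a word of length at most \(2n+3\).
If \(Z\) is a band, the bound on the length can be omitted. If all
\(q_n\) equal an idempotent \(y\), then
\begin{equation}\label{eq:distinct}
y\in U_k\quad\Longrightarrow\quad \DP(f(s_n):n\ge k)\subseteq M[U_k].
\end{equation}
\end{lemma}

\begin{proof}
At stage \(n\) only finitely many maps \(p\) are involved. If \(Z\) is
a band, this is so without a bound on the length, because finitely
generated bands are finite~\cite{GR52}. Let \(V\) be the intersection
of those sets \(p^{-1}(U_k)\), \(k\le n\), that contain \(q_n\). Then
\(V\in M\) and \(V\) meets \(g(S)\). Take \(s_n=s_V\).

For \eqref{eq:distinct}, consider a product of elements \(g(s_n)\) with
distinct indices \(n\ge k\). Replacing every factor by \(y\) gives
\(y\in U_k\). Restore the factors one at a time, in increasing order of
their indices. When the index \(n\) is restored, merging adjacent
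copies of \(y\) leaves a word of length at most \(2n+3\). By
\eqref{eq:substitute}, the product stays in \(U_k\).
\end{proof}

For points of the sets \(G(M,q)\), the factors need not be distinct.

\begin{lemma}\label{lem:products}
Let \(M_1,\ldots,M_n\) be frames, any two of which are comparable by
inclusion, and all contained in a frame \(M\). Let \(q_i\in Q\) and
\(b_i\in G(M_i,q_i)\). If an open set \(U\) belongs to every \(M_i\)
and \(q_1\cdots q_n\in U\), then \(b_1\cdots b_n\in\cl{M[U]}\).
\end{lemma}

\begin{proof}
We prove the following statement by induction on the size of a set
\(I\subseteq\{1,\ldots,n\}\). Suppose that, for each \(i\notin I\), an
element \(s_i\in M\cap S\) is given which belongs to \(M_j\) for all
\(j\in I\). Put \((x_i,z_i)=(b_i,q_i)\) for \(i\in I\), and
\((x_i,z_i)=s_i\) otherwise. If \(z_1\cdots z_n\in U\), then
\(x_1\cdots x_n\in\cl{M[U]}\).

For \(I=\varnothing\), we have \(s_1\cdots s_n\in M\cap g^{-1}(U)\).
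Otherwise choose \(j\in I\) for which \(M_j\) is least, and put
\[
V=\{z\in Z:z_1\cdots z_{j-1}\,z\,z_{j+1}\cdots z_n\in U\}.
\]
Then \(q_j\in V\in M_j\), so \(b_j\in\cl{M_j[V]}\). The induction
hypothesis applies to \(I\setminus\{j\}\) and any
\(s_j\in M_j\cap g^{-1}(V)\). Hence the continuous map
\(x\mapsto x_1\cdots x_{j-1}\,x\,x_{j+1}\cdots x_n\) sends \(M_j[V]\),
and therefore \(b_j\), into \(\cl{M[U]}\). This completes the
induction. The lemma is the case \(I=\{1,\ldots,n\}\).
\end{proof}

\subsection{A criterion for idempotents}

Consider two conditions on a semitopological semigroup \(X\).
\begin{enumerate}[label=(C\arabic*)]
\item Every decreasing ordinal-indexed family of nonempty closed
subsemigroups of \(X\) has nonempty intersection.
\item For every sequence \((x_n)_{n<\omega}\) in \(X\), the set
\(\bigcap_{k<\omega}\cl{\DP(x_n:n\ge k)}\) is nonempty.
\end{enumerate}
Condition (C1) is the compactness of the weak\(^\bullet\) topology of
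Banakh and Bardyla~\cite{BBw}. It passes to closed subsemigroups and to
continuous homomorphic images. It takes care of all uncountable frames.

\begin{proposition}\label{prop:reduction}
In the setting of Subsection~\ref{sec:frames}, let \(Q=\{y\}\), where
\(y\) is idempotent, and let \(X\) satisfy \textup{(C1)}. If
\(G(M,y)\ne\varnothing\) for every countable frame \(M\), then
\((b,y)\in\cl S\) for some \(b\in X\).
\end{proposition}

\begin{proof}
We show by induction on \(|M|\) that \(G(M,y)\ne\varnothing\) for every
frame \(M\). Let \(|M|=\kappa>\aleph_0\), write \(M\) as an increasing
union of smaller frames \(M_\alpha\), and choose
\(b_\alpha\in G(M_\alpha,y)\). By (C1), the sets
\(T_\gamma=\cl{\gen{b_\alpha:\gamma\le\alpha<\kappa}}\) have a common
point \(b\). If \(y\in U\in M\), then \(U\in M_\gamma\) for some
\(\gamma\), and Lemma~\ref{lem:products} gives
\(T_\gamma\subseteq\cl{M[U]}\). Thus \(b\in G(M,y)\). Now apply
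\eqref{eq:largest}.
\end{proof}

The next theorem is an analogue of the Kuratowski--Mr\'owka
characterization of compact spaces by closed projections. For
topological groups the corresponding property is categorical
compactness~\cite{DU98}.

\begin{theorem}\label{thm:criterion}
For a semitopological semigroup \(X\), the following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item \(X\) satisfies \textup{(C1)} and \textup{(C2)}.
\item For every semitopological semigroup \(Z\) and every closed
subsemigroup \(S\subseteq X\times Z\), the projection of \(S\) to \(Z\)
contains every idempotent of its closure.
\item Statement \textup{(ii)} holds for all Hausdorff \(Z\).
\end{enumerate}
Under these conditions, the image of a continuous homomorphism from
\(X\) to a Hausdorff semitopological semigroup contains every
idempotent of its closure.
\end{theorem}

\begin{proof}
Assume (i), let \(y\in\cl{g(S)}\) be idempotent, and put \(Q=\{y\}\).
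Given a countable frame \(M\), choose \((s_n)\) by
Lemma~\ref{lem:sequence} and apply (C2) to \((f(s_n))\). By
\eqref{eq:distinct}, the resulting point lies in \(G(M,y)\).
Proposition~\ref{prop:reduction} gives \((b,y)\in\cl S=S\). This proves
(ii), which implies (iii).

Assume (iii), and let \((x_\alpha)_{\alpha<\kappa}\) be a family in
\(X\), where \(\kappa\) is a limit ordinal. Let \(Z\) be the free
monoid on the alphabet \(\kappa\). For \(w\in Z\) and \(\gamma<\kappa\)
greater than all letters of \(w\), let \(N(w,\gamma)\) consist of the
words in which no letter \(\ge\gamma\) is repeated and which become
\(w\) when all letters \(\ge\gamma\) are deleted. If
\(v\in N(w,\gamma)\), then \(N(v,\delta)\subseteq N(w,\gamma)\) for all
large \(\delta\). Hence these sets are basic open neighbourhoods for a
topology. For fixed \(u,v\), \(w\ne w'\) and large \(\gamma\),
\[
N(w,\gamma)\cap N(w',\gamma)=\varnothing,\qquad
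uN(w,\gamma)v\subseteq N(uwv,\gamma).
\]
Thus \(Z\) is Hausdorff and semitopological.

Let \(S\) be the closure of \(\gen{(x_\alpha,\alpha):\alpha<\kappa}\)
in \(X\times Z\). The empty word \(1\) is an idempotent in the closure
of the set of letters. By (iii), \((b,1)\in S\) for some \(b\). This
means that
\[
b\in\bigcap_{\gamma<\kappa}\cl{\DP(x_\alpha:\gamma\le\alpha<\kappa)}.
\]
For \(\kappa=\omega\) we obtain (C2). Choosing \(x_\alpha\) in the
\(\alpha\)th member of a decreasing family of nonempty closed
subsemigroups gives (C1).

The last assertion is (ii) for the graph of the homomorphism, which is
closed because the target is Hausdorff.
\end{proof}

\subsection{Regular elements}

\begin{lemma}\label{lem:transfinite}
Let \(X\) be a Hausdorff semitopological semigroup, \(\kappa\) a limit
ordinal, \((T_\alpha)_{\alpha<\kappa}\) a decreasing family of closed
subsemigroups, and \(z_\alpha\in T_\alpha\). Suppose that every right
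chain contained in one of the sets \(\{z_\alpha\}\cup z_\alpha T_\alpha\)
is relatively compact. Then there are elements
\[
u_{\alpha,\beta}\in\cl{\FP(z_\xi:\alpha\le\xi<\beta)}\subseteq T_\alpha
\qquad(\alpha<\beta\le\kappa)
\]
such that \(u_{\alpha,\alpha+1}=z_\alpha\) and
\begin{equation}\label{eq:cocycle}
u_{\alpha,\gamma}=u_{\alpha,\beta}u_{\beta,\gamma}
\qquad(\alpha<\beta<\gamma\le\kappa).
\end{equation}
\end{lemma}

\begin{proof}
We use recursion on the second index. At a successor stage put
\(u_{\beta,\beta+1}=z_\beta\) and
\(u_{\alpha,\beta+1}=u_{\alpha,\beta}z_\beta\) for \(\alpha<\beta\). At
a limit stage \(\gamma\), fix an ultrafilter on \(\gamma\) containing
all final segments. For \(\alpha<\gamma\), the set
\(\{u_{\alpha,\delta}:\alpha<\delta<\gamma\}\) is a right chain in
\(\{z_\alpha\}\cup z_\alpha T_\alpha\), by \eqref{eq:cocycle}. Let
\(u_{\alpha,\gamma}\) be the limit of \(u_{\alpha,\delta}\) along this
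ultrafilter. Passing to the limit in
\(u_{\alpha,\delta}=u_{\alpha,\beta}u_{\beta,\delta}\) gives
\eqref{eq:cocycle} at \(\gamma\). Both steps preserve membership in the
stated closures.
\end{proof}

\begin{theorem}\label{thm:regular}
Let \(X\) be a Hausdorff semitopological semigroup in which all left
chains and all right chains are relatively compact. For every
semitopological semigroup \(Z\) and every closed subsemigroup
\(S\subseteq X\times Z\), the projection \(g(S)\subseteq Z\) contains
every regular element of the semigroup \(\cl{g(S)}\).

In particular, if \(h:X\to Y\) is a continuous homomorphism to a
Hausdorff semitopological semigroup, then \(h(X)\) contains every
regular element of the semigroup \(\cl{h(X)}\).
\end{theorem}

\begin{proof}
Let \(\kappa\) be a limit ordinal, and let \(x_\alpha,x'_\alpha\in X\)
for \(\alpha<\kappa\). Put \(z_\alpha=x_\alpha x'_\alpha\) and
\[
A_\gamma=\bigcup_{\gamma<\beta<\kappa}
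\FP(z_\xi:\gamma\le\xi<\beta)\,x_\beta.
\]
These sets decrease with \(\gamma\). We first show that
\begin{equation}\label{eq:alternating}
\bigcap_{\gamma<\kappa}\cl{A_\gamma}\ne\varnothing.
\end{equation}
Apply Lemma~\ref{lem:transfinite} with \(T_\alpha=X\), and put
\(a_{\gamma,\beta}=u_{\gamma,\beta}x_\beta\in\cl{A_\gamma}\). For
\(\gamma<\beta<\delta<\kappa\) we have \(u_{\beta,\delta}\in x_\beta X\),
so
\[
a_{\gamma,\delta}=u_{\gamma,\beta}a_{\beta,\delta}\in a_{\gamma,\beta}X.
\]
Thus \(\{a_{\gamma,\delta}:\gamma<\delta<\kappa\}\) is a right chain.
Fix an ultrafilter on \(\kappa\) containing all final segments, and let
\(c_\gamma\in\cl{A_\gamma}\) be the limit of \(a_{\gamma,\delta}\)
along it. Then \(c_\gamma=u_{\gamma,\beta}c_\beta\) for
\(\gamma<\beta\), so the \(c_\gamma\) form a left chain. Their limit
along the ultrafilter belongs to every \(\cl{A_\gamma}\). This proves
\eqref{eq:alternating}.

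Now let \(y,y'\in\cl{g(S)}\) satisfy \(yy'y=y\) and \(y'yy'=y'\), and
put \(Q=\{y,y'\}\). We prove by induction on \(|M|\) that both
\(G(M,y)\) and \(G(M,y')\) are nonempty for every frame \(M\). By
symmetry, it suffices at each stage to treat \(y\).

Let \(M\) be countable. Apply Lemma~\ref{lem:sequence} with
\(q_{2n}=y\) and \(q_{2n+1}=y'\), and write \(s_{2n}=(x_n,y_n)\),
\(s_{2n+1}=(x'_n,y'_n)\). Suppose that \(n\ge k\), that \(w\) is empty
or belongs to \(\FP(y_iy'_i:i<n)\), and that \(wy\in U_k\). Since
\(wy=wyy'y\), implication \eqref{eq:substitute} gives in turn
\[
wy_n\in U_k,\qquad wy_ny'y\in U_k,\qquad wy_ny'_ny\in U_k.
\]
By induction on the number of factors, \(A_k\subseteq M[U_k]\) whenever
\(y\in U_k\). Hence \eqref{eq:alternating} gives a point of \(G(M,y)\).

Let \(|M|=\kappa>\aleph_0\). Write \(M\) as an increasing union of
smaller frames \(M_\alpha\), and choose \(x_\alpha\in G(M_\alpha,y)\)
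and \(x'_\alpha\in G(M_\alpha,y')\). Since \((yy')^ry=y\) for all
\(r\), Lemma~\ref{lem:products} gives \(A_\gamma\subseteq\cl{M[U]}\)
whenever \(y\in U\in M_\gamma\). Again \eqref{eq:alternating} gives a
point of \(G(M,y)\).

By \eqref{eq:largest}, \((b,y)\in\cl S=S\) for some \(b\). For the last
assertion take \(S\) to be the graph of \(h\).
\end{proof}

\begin{corollary}\label{cor:closed}
Let \(X\) and \(h:X\to Y\) be as in Theorem~\ref{thm:regular}. Then
\(h(X)\) is closed in each of the following cases.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Every \(y\in Y\) satisfies \(y^n=y\) for some \(n\ge2\). In
particular, \(Y\) may be any band.
\item All elements of \(X\) are regular, and \(Y\) is an inverse
semigroup with continuous inversion.
\end{enumerate}
\end{corollary}

\begin{proof}
In case (a), each \(y\) is regular in \(\gen y\). In case (b),
uniqueness of inverses in \(Y\) shows that \(h(X)\) is closed under
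inversion, and by continuity so is \(\cl{h(X)}\). In both cases every
element of \(\cl{h(X)}\) is regular in this semigroup.
\end{proof}

A continuous homomorphic image of a complete semilattice in a Hausdorff
semitopological semilattice is complete~\cite[Lemma~5.3]{BB}. Case (a),
applied to the inclusion of this image, is the closed-image theorem
of~\cite{OK}. Chains on both sides are needed in
Theorem~\ref{thm:regular}. An infinite discrete left-zero semigroup
(\(xy=x\)) has no right chain with two elements, but is dense in its
one-point compactification with the left-zero operation.

\section{Chain-compact bands}\label{sec:bands}

Following~\cite{BB22}, a subset \(C\) of a band is a \emph{chain} if
\(xy\in\{x,y\}\) for all \(x,y\in C\). A Hausdorff semitopological band
is \emph{chain-compact} if its closed chains are compact. For
semilattices this is completeness. The natural order of a band is given
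by \(x\le y\) if \(xy=yx=x\). Linearly ordered sets, left-zero subbands
and right-zero subbands are chains. In a Hausdorff semitopological
band, closure preserves chains and each of these three types of chains,
as one sees by passing to the limit in one variable at a time.

A band is \emph{left regular} if it satisfies \(aba=ab\), and
\emph{right regular} if it satisfies \(aba=ba\).

\subsection{Closedness of images}

\begin{proposition}\label{prop:chain-compact}
For a Hausdorff semitopological band \(X\), the following are
equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item \(X\) is chain-compact.
\item All linearly ordered subsets, left-zero subbands and right-zero
subbands of \(X\) are relatively compact.
\item \(X\) satisfies \textup{(C1)}.
\end{enumerate}
\end{proposition}

\begin{proof}
The remarks above give (i)\(\Rightarrow\)(ii). Every subset of a chain
is a subsemigroup, and a space is compact if all decreasing
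ordinal-indexed families of nonempty closed sets have nonempty
intersection. This gives (iii)\(\Rightarrow\)(i).

Assume (ii), and let \(T\) be a nonempty closed subband. If
\(C\subseteq T\) is nonempty and linearly ordered, then an ultrafilter
containing the sets \(\{x\in C:x\le c\}\), \(c\in C\), converges to a
lower bound of \(C\) in \(T\). By Zorn's lemma, \(T\) has a minimal
element \(m\). As \(mtm\le m\), we have \(mtm=m\) for every \(t\in T\).
It follows that \(mT\) is right-zero, \(Tm\) is left-zero, and
\begin{equation}\label{eq:minimal}
lrl=l,\qquad rlr=r\qquad(l\in Tm,\ r\in mT).
\end{equation}

Let \((T_\alpha)_{\alpha<\kappa}\) be a decreasing family of nonempty
closed subbands, with \(\kappa\) a limit ordinal, and let \(m_\alpha\)
be minimal in \(T_\alpha\). Lemma~\ref{lem:transfinite} applies with
\(z_\alpha=m_\alpha\). The elements
\(r_\alpha=u_{\alpha,\kappa}\in m_\alpha T_\alpha\) satisfy
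\(r_\alpha r_\beta=r_\alpha\) for \(\alpha<\beta\), by
\eqref{eq:cocycle}. Dually, there are \(l_\alpha\in T_\alpha m_\alpha\)
with \(l_\beta l_\alpha=l_\alpha\) for \(\alpha<\beta\). Put
\(d_\alpha=l_\alpha r_\alpha\in T_\alpha\). For \(\alpha<\beta\),
\eqref{eq:minimal} gives
\[
d_\beta d_\alpha=(l_\beta r_\beta l_\beta)l_\alpha r_\alpha=d_\alpha,
\qquad
d_\alpha d_\beta=l_\alpha r_\alpha(r_\beta l_\beta r_\beta)=d_\alpha.
\]
Thus the \(d_\alpha\) are linearly ordered. Their limit along an
ultrafilter containing the final segments of \(\kappa\) lies in every
\(T_\alpha\).
\end{proof}

\begin{lemma}\label{lem:left-regular}
A chain-compact subband \(X\) of a Hausdorff semitopological band is
closed if \(X\) is left regular or right regular.
\end{lemma}

\begin{proof}
Either identity allows us to remove repetitions from a product, so
\(\DP(x_n:n\ge k)=\gen{x_n:n\ge k}\). Hence (C1) implies (C2), and
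Theorem~\ref{thm:criterion} applies.
\end{proof}

When \(X\) is a subband of a Hausdorff semitopological band \(Y\) and
\(y\in\cl X\), we use Subsection~\ref{sec:frames} with \(Z=Y\),
\(Q=\{y\}\) and \(S=\{(x,x):x\in X\}\), and we write \(s_n=(x_n,x_n)\).
The conclusion of Proposition~\ref{prop:reduction} then says that
\(y\in X\).

\begin{lemma}\label{lem:quasinormal}
Let \(Y\) be a Hausdorff semitopological band satisfying \(abac=abc\),
and let \(X\) be a chain-compact subband. If \(y\in\cl X\) is a left
identity of \(Y\), then \(y\in X\).
\end{lemma}

\begin{proof}
Let \(M\) be a countable frame, and take \((U_k)\) and \((x_n)\) from
Lemma~\ref{lem:sequence}, with no bound on lengths. By
Proposition~\ref{prop:reduction}, it suffices to find a point of
\(G(M,y)\). Closures and limits below are taken in \(X\). The identity
allows us to delete from a product any factor that has occurred earlier
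and is not the last factor.

Suppose that \(y\in U_k\), that \(k\le m\le j\), and that \(w\) is a
possibly empty word in \(x_k,\ldots,x_{m-1}\). We claim that
\begin{equation}\label{eq:marked}
w\,x_m\cdots x_j\,x_m\in M[U_k].
\end{equation}
For \(j=m\), the product equals \(wx_m\). After deletion of repetitions
it belongs to \(\DP(x_n:n\ge k)\), so \eqref{eq:distinct} applies. If
the claim holds for \(j\), then \(wx_m\cdots x_j\,y\,x_m\in U_k\),
because \(yx_m=x_m\). By \eqref{eq:substitute}, we may replace this
\(y\) by \(x_{j+1}\). This proves \eqref{eq:marked}.

Fix a free ultrafilter on \(\omega\), along which all limits will be
taken. Put \(T_n=\cl{\gen{x_i:i\ge n}}\). The elements
\(v_{n,j}=x_n\cdots x_jx_n\), \(j\ge n\), decrease in the natural order
as \(j\) grows, so \(c_n=\lim_jv_{n,j}\in T_n\) exists. For
\(t\in\gen{x_i:i\ge n}\), \(z\in X\) and large \(j\), we have
\(v_{n,j}tz=v_{n,j}z\). Passing to the limit in \(j\), and then to the
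closure in \(t\), we get
\begin{equation}\label{eq:absorb}
c_ntz=c_nz\qquad(t\in T_n,\ z\in X).
\end{equation}
In particular, \(\{c_nx_m:m\ge n\}\) is a right-zero subband. Put
\(r_n=\lim_mc_nx_m\). Then \(r_n\in T_n\) and \(c_nr_n=r_n\).

The sets \(H_k=\bigcup_{n\ge k}T_nr_n\) are subbands. Indeed, let
\(t\in T_n\) and \(t'\in T_{n'}\). If \(n\ge n'\), then
\(tr_nt'r_{n'}\in T_{n'}r_{n'}\). If \(n<n'\), then \eqref{eq:absorb}
gives
\[
r_nt'c_{n'}x_m=c_n(r_nt'c_{n'})x_m=c_nx_m,
\]
and in the limit \(tr_nt'r_{n'}=tr_n\).

Let \(y\in U_k\), \(n\ge k\) and \(t\in\gen{x_i:i\ge n}\). If \(m\)
exceeds all indices in \(t\) and \(j\ge m\), then \eqref{eq:marked}
gives
\[
tv_{n,j}x_m=(tx_n\cdots x_{m-1})\,x_m\cdots x_j\,x_m\in M[U_k].
\]
Pass to the limit in \(j\), then in \(m\), and then to the closure in
\(t\). We obtain \(H_k\subseteq\cl{M[U_k]}\). By (C1), the subbands
\(\cl{H_k}\) have a common point, and it belongs to \(G(M,y)\).
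\end{proof}

\begin{theorem}\label{thm:bands}
Let \(h:X\to Y\) be a continuous homomorphism of Hausdorff
semitopological bands, with \(X\) chain-compact. Then \(h(X)\) is
closed in each of the following cases.
\begin{enumerate}[label=\textup{(\alph*)}]
\item For every \(e\in Y\), the monoid \(eYe\) is left regular or right
regular.
\item \(Y\) is a topological band.
\end{enumerate}
\end{theorem}

\begin{proof}
The image satisfies (C1), so by Proposition~\ref{prop:chain-compact} we
may assume that \(X\subseteq Y\). Fix \(y\in\cl X\).

(a) If \(eYe\) is left regular, then so is \(Ye\). Indeed, for
\(a,b\in Ye\) we have \(ea,eb\in eYe\) and
\[
aba=a(ea)(eb)(ea)=a(ea)(eb)=ab.
\]
Dually, if \(eYe\) is right regular, then so is \(eY\).

By left--right symmetry, we may assume that \(y\) lies in the closure
of
\[
W=\{w\in X:wYw\text{ is left regular}\}.
\]
For \(w\in W\), the set \(Xw=\{x\in X:xw=x\}\) is a closed left regular
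subband of \(X\). By Lemma~\ref{lem:left-regular} it is closed in
\(Y\), so \(yw\in Xw\). Thus \(yW\) is contained in \(X'=X\cap yY\), a
closed subband of \(X\), and \(y=yy\in\cl{yW}\subseteq\cl{X'}\).

If \(yYy\) is right regular, then so is \(X'\), and
Lemma~\ref{lem:left-regular} gives \(y\in X'\). If \(yYy\) is left
regular, then for \(a,b,c\in yY\),
\[
abac=(ay)(by)(ay)c=(ay)(by)c=abc.
\]
Lemma~\ref{lem:quasinormal}, applied to \(X'\subseteq yY\), again gives
\(y\in X'\).

(b) All word maps are now continuous. Let \(M\) be a countable frame,
take \((U_k)\) and \((x_n)\) from Lemma~\ref{lem:sequence} with no
bound on lengths, and let \(y\in U_k\). Induction on \(n\), using
\eqref{eq:substitute}, gives \(\gen{y,x_k,\ldots,x_n}\subseteq U_k\).
Hence \(\gen{x_n:n\ge k}\subseteq M[U_k]\). By (C1),
\(G(M,y)\ne\varnothing\), and Proposition~\ref{prop:reduction} gives
\(y\in X\).
\end{proof}

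The hypothesis on \(X\) is necessary in the following sense.

\begin{corollary}\label{cor:necessity}
A Hausdorff semitopological band is chain-compact if and only if each
of its closed subbands has closed image under every continuous
homomorphism to a Hausdorff topological band.
\end{corollary}

\begin{proof}
One direction is Theorem~\ref{thm:bands}(b). If the band is not
chain-compact, then by Proposition~\ref{prop:chain-compact} it has a
closed noncompact subband \(C\) which is linearly ordered, left-zero or
right-zero. In the first case, some closed subchain of \(C\) embeds as
a nonclosed subset of a Hausdorff topological
semilattice~\cite[Theorem~3.1]{BB19}. In the other cases we use Stone's
theorem: a noncompact Hausdorff space has a closed subspace which
embeds as a nonclosed subset of a Hausdorff
space~\cite[3.12.5]{E89}. Give the latter space the left-zero or
right-zero operation.
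\end{proof}

\subsection{The exact range of varieties}

Let \(L\) and \(R\) be the two-element left-zero and right-zero
semigroups with an identity adjoined. The variety of bands generated by
\(L\) and \(R\) is known as the variety of \emph{regular bands}.

\begin{proposition}\label{prop:example}
There is a first-countable Hausdorff semitopological band \(Y\) in the
variety generated by \(L\) and \(R\) which has a chain-compact subband
that is not closed.
\end{proposition}

\begin{proof}
Let \(K\) be the set of triples \(a=(\dom a,<_1,<_2)\), where
\(\dom a\subseteq\omega\) and \(<_1,<_2\) are linear orders on
\(\dom a\). Call \(a\) \emph{finite} if \(\dom a\) is finite. The
product \(ab\) has domain \(\dom a\cup\dom b\). Its first order lists
\(\dom a\) in the first order of \(a\), followed by the remaining
points in the first order of \(b\). Its second order lists \(\dom b\)
in the second order of \(b\), followed by the remaining points in the
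second order of \(a\).

For \(i\le j\), send \(a\) to the \(<_1\)-least point of
\(\{i,j\}\cap\dom a\), or to an adjoined identity if this set is empty.
This is a homomorphism into a copy of \(L\). The second order similarly
gives homomorphisms into \(R\). Together they separate points, so \(K\)
is a band in the required variety. If \(a\le b\), then \(\dom b\) is an
initial segment of both orders of \(a\). The restrictions
\(a\mapsto a|N\) to \(\{0,\ldots,N-1\}\) are homomorphisms, and they
represent \(K\) as an inverse limit of finite bands. Give \(K\) the
resulting compact topology.

Inside \(K\times(\{0,1\},\min)\), consider the subbands
\[
Y=\{(a,0):a\in K\}\cup\{(a,1):a\text{ is finite}\},\qquad
X=Y\setminus\{(\varnothing,1)\}.
\]
An \emph{inversion} of \(a\) is a pair \(i<j\) in \(\dom a\) such that
\(j\) precedes \(i\) in both orders of \(a\). Put
\(B(a,N)=\{(b,\varepsilon)\in Y:b|N=a|N\}\). For finite \(a\) and \(N\)
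greater than all points of \(\dom a\), put
\begin{align*}
U(a,N)&=\{(b,1)\in B(a,N):b\text{ has no inversion }i<j\text{ with }j\ge N\},\\
V(a,N)&=\{(b,0)\in B(a,N):b\text{ is finite}\}\\
&\qquad\cup\{(b,\varepsilon)\in B(a,N):b\text{ has an inversion }i<j\text{ with }i\ge N\}.
\end{align*}
As basic neighbourhoods take \(B(a,N)\) at \((a,0)\) for infinite
\(a\), \(V(a,N)\) at \((a,0)\) for finite \(a\), and \(U(a,N)\) at
\((a,1)\). Whether \(i<j\) is an inversion of \(b\) depends only on
\(b|(j+1)\). It follows that each of these sets contains the \(N'\)th
basic neighbourhood of any of its points for all large \(N'\). We thus
obtain a first-countable topology in which they are open. The
projection \(Y\to K\) is continuous and
\(U(a,N)\cap V(a,N)=\varnothing\), so \(Y\) is Hausdorff. The set
\(U(\varnothing,N)\) contains \((b,1)\) with \(\dom b=\{N\}\), so \(X\)
is not closed.

We check continuity of left multiplication by \((c,\eta)\) at
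\((a,\varepsilon)\). If \(ca\) is infinite, it follows from
\((c,\eta)B(a,N)\subseteq B(ca,N)\). Otherwise let \(N\) exceed all
points of \(\dom(ca)\). Passing from \(b\) to \(cb\) does not change
either order outside \(\dom c\). Moreover, an inversion \(i<j\) of
\(cb\) with \(j\ge N\) has \(i\notin\dom c\), since \(\dom c\) is an
initial segment of the first order. It is therefore an inversion of
\(b\). Hence
\begin{gather*}
(c,\eta)V(a,N)\subseteq V(ca,N),\\
(c,0)U(a,N)\subseteq V(ca,N),\qquad (c,1)U(a,N)\subseteq U(ca,N).
\end{gather*}
Interchanging the two orders is a homeomorphic anti-automorphism of
\(Y\), so right multiplications are continuous too.

It remains to verify Proposition~\ref{prop:chain-compact}(ii) for
\(X\). Let \(C\subseteq X\) be a set of one of the three types, let
\(\mathcal U\) be a free ultrafilter containing \(C\), and let \(a\) be
the limit of its projection to \(K\). We show that
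\(\mathcal U\to(a,0)\). This is immediate if \(a\) is infinite, so let
\(a\) be finite. If \(C\) were left-zero or right-zero, all its
elements would have the same domain, namely \(\dom a\), and \(C\) would
be finite. Thus \(C\) is linearly ordered.

For every \(N\) greater than all points of \(\dom a\), the set
\[
C_N=\{(b,\varepsilon)\in C:b|N=a,\ b\ne a\}
\]
belongs to \(\mathcal U\). Given \((b,\varepsilon)\in C_N\), choose
\(i\in\dom b\) with \(i\ge N\). Then choose
\((b',\varepsilon')\in C_{i+1}\) and \(j\in\dom b'\) with \(j>i\).
Since \(i\in\dom b\setminus\dom b'\), comparability forces \(b\le b'\).
Hence \(j\) precedes \(i\) in both orders of \(b\). This proves
\(C_N\subseteq V(a,N)\), as required.
\end{proof}

\begin{theorem}\label{thm:varieties}
For a variety \(\mathcal V\) of bands, the following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Every continuous homomorphism from a chain-compact Hausdorff
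semitopological band to a Hausdorff semitopological band in
\(\mathcal V\) has closed image.
\item \(\mathcal V\) does not contain both \(L\) and \(R\), that is,
\(\mathcal V\) does not contain all regular bands.
\end{enumerate}
\end{theorem}

\begin{proof}
Proposition~\ref{prop:example} gives (i)\(\Rightarrow\)(ii). For the
converse, assume by symmetry that \(R\notin\mathcal V\), and let
\(Y\in\mathcal V\). If \(a,b\in eYe\) and \(aba\ne ab\), then
\(\{e,ab,aba\}\) is a subband isomorphic to \(R\). Hence every \(eYe\)
is left regular, and Theorem~\ref{thm:bands}(a) applies.
\end{proof}

The space in Proposition~\ref{prop:example} is not \(T_3\). We do not
know whether a counterexample can be a \(T_3\)-space.

\section{Closures of subsemilattices}\label{sec:four}

Let \(X\) be a complete Hausdorff semitopological semilattice. Every
nonempty up-directed subset of \(X\) has a supremum and converges to it
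as a net. The dual statement also holds, and \(X\times X\) is
complete~\cite[Sections~2 and~3]{BB}. For \(A\subseteq X\), let
\(A^\up\) be the set of suprema of nonempty up-directed subsets of
\(A\), and \(A^\dn\) the set of infima of nonempty down-directed
subsets. Let \(A^\sigma\) and \(A^\delta\) be the sets of suprema of
increasing sequences and infima of decreasing sequences in \(A\). All
four sets lie between \(A\) and \(\cl A\). Shifts preserve these limits,
so \(A^\sigma\) and \(A^\delta\) are subsemilattices whenever \(A\) is.
Superscripts are applied from left to right.

For compact topological semilattices, the description of closures by
such iterated limits goes back to Lawson~\cite{L73}. Without
compactness we lack joint continuity, but the closed-image theorem in
\(X\times X\) supplies enough of it.

\begin{lemma}\label{lem:upper}
Let \(X\) be a complete Hausdorff semitopological semilattice and let
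\(x\in X\).
\begin{enumerate}[label=\textup{(\alph*)}]
\item For every open upper set \(U\ni x\), there is an open upper set
\(V\ni x\) with \(VV\subseteq U\).
\item If \(x\not\le z\), there is an open upper set \(V\ni x\) with
\(z\notin\cl V\).
\end{enumerate}
\end{lemma}

\begin{proof}
If \(W\) is open, then so is the upper set it generates,
\(\up W=\bigcup_{w\in W}\{v:vw\in W\}\).

(a) The set \(F=\{(a,b):ab\notin U\}\) is a lower set in \(X\times X\).
It is therefore closed under products and under infima of nonempty
chains. Let \((a,b)\) be the supremum of a nonempty chain in \(F\). For
any two members \((a',b')\), \((a'',b'')\) of the chain,
\(a'b''\notin U\). Letting first \(a'\to a\) and then \(b''\to b\), we
get \(ab\notin U\). Thus \(F\) is empty or a complete subsemilattice,
and it is closed by Corollary~\ref{cor:closed}. As \((x,x)\notin F\),
some open \(W\ni x\) satisfies \(WW\subseteq U\). Take \(V=\up W\).

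(b) The natural order is closed in
\(X\times X\)~\cite[Theorem~2.2]{OK}. Choose open sets \(W\ni x\) and
\(W'\ni z\) such that \(W\times W'\) misses it, and take \(V=\up W\).
\end{proof}

With this lemma we can use the least-element method that was developed
in~\cite{BB19,BBG21} under stronger assumptions on the topology.

\begin{theorem}\label{thm:four}
Let \(X\) be a complete subsemilattice of a Hausdorff semitopological
semilattice \(Y\). For every subsemilattice \(S\subseteq X\),
\[
\cl S^{\,Y}=S^{\delta\sigma\dn\up}=S^{\dn\up\dn\up},
\]
where the operations are computed in \(X\). Moreover, a finite word
\(w\) in \(\up,\dn\) satisfies \(S^w=\cl S^{\,Y}\) for all such
\(S,X,Y\) if and only if it contains \(\dn\up\dn\up\) as a subsequence.
\end{theorem}

\begin{proof}
Since \(X\) is closed in \(Y\), we may assume that \(X=Y\). Fix
\(y\in\cl S\), and put \(T=S^{\delta\sigma}\). For the equalities it
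suffices to show that \(y\in T^{\dn\up}\). We first note that
\begin{equation}\label{eq:countable}
T\cap\bigcap_{O\in\mathcal O}\cl O\ne\varnothing
\end{equation}
for every countable family \(\mathcal O\) of open neighbourhoods of
\(y\). Apply Lemma~\ref{lem:sequence} to the diagonal copy of \(S\) in
\(X\times X\) and a countable frame containing \(\mathcal O\). It gives
\(x_n\in S\) such that each \(O\in\mathcal O\) contains
\(\DP(x_n:n\ge k)\) for some \(k\). The elements
\(c_m=\inf_{n\ge m}x_m\cdots x_n\in S^\delta\) increase and lie in
\(\cl O\) for \(m\ge k\). Their supremum witnesses
\eqref{eq:countable}.

Let \(\Sigma\) be the set of sequences \(v=(V_n)\) of open upper sets
containing \(y\) with \(V_{n+1}V_{n+1}\subseteq V_n\). It is closed
under termwise intersection. By separate continuity,
\(F_v=\bigcap_n\cl{V_n}\) is a closed subsemilattice. By
\eqref{eq:countable}, the subsemilattice \(T\cap F_v\) is nonempty. Put
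\[
b_v=\inf(T\cap F_v)\in T^\dn\cap F_v.
\]
We claim that \(b_v\le y\). Otherwise Lemma~\ref{lem:upper}(b) gives an
open upper set \(W\ni b_v\) with \(y\notin\cl W\). Then
\(T\cap F_v\subseteq W\), which contradicts \eqref{eq:countable} for
the family consisting of the \(V_n\) and \(X\setminus\cl W\).

The elements \(b_v\) increase when \(v\) is decreased termwise. Thus
they form an up-directed set, with supremum \(b\in T^{\dn\up}\), and
\(b\le y\). Each \(F_v\) contains a cofinal part of this set, so
\(b\in F_v\). If \(y\not\le b\), the two parts of Lemma~\ref{lem:upper}
give \(v\in\Sigma\) with \(b\notin\cl{V_0}\), a contradiction. Hence
\(y=b\). This proves the equalities and the sufficiency of the
condition on \(w\).

For necessity, let \(\mathbb B\) be a probability measure algebra with
independent elements \(e_{\alpha,n}\) of measure \(1-2^{-n-1}\), where
\(\alpha<\omega_1\) and \(n<\omega\). With the meet and the metric
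\(\mu(a\mathbin{\triangle}b)\), it is a complete Hausdorff topological
semilattice. So is
\[
X=\mathbb B\times([0,\omega_1],\min)\times([0,\omega_1],\max).
\]
Let \(S\) be generated by the points \((e_{\alpha,n},\alpha,\alpha)\).
Then \(y=(1,\omega_1,\omega_1)\in\cl S\). By independence, each element
of \(S\) lies below only finitely many elements of \(S\), so
\(S^\up=S\). Put
\[
P=\{(a,\beta,\gamma)\in X:a=0\ \text{ or }\ \beta\le\gamma<\omega_1\},
\]
where ordinals are compared in the usual way. Any uncountable family of
the \(e_{\alpha,n}\) has infinitely many members with the same \(n\),
and so has infimum \(0\). Consequently, the infimum of every nonempty
subset of \(S\) lies in \(P\).

Next, \(P^\up=P\). Indeed, along an up-directed subset of \(P\) the
third coordinate is a non-increasing ordinal, so it is eventually a
constant \(\gamma\). If the first coordinate is not always \(0\), then
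\(\gamma<\omega_1\) and the second coordinate is bounded by \(\gamma\).

A word \(w\) without the subsequence \(\dn\up\dn\up\) has the form
\(\up^i\dn^j\up^k\dn^l\) with \(i,j,k,l\ge0\). By the preceding
observations, every point of \(S^w\) is the infimum of a nonempty
subset of \(P\). No point of \(P\) lies above \(y\), so
\(y\notin S^w\).
\end{proof}

\end{document}
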